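# A short proof that systematic rank-modulation codes achieve capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Schwartz, Jiang and Bruck proved that systematic permutation codes in Kendall's τ-metric have the same capacity as unrestricted codes, and that a systematic $[k+d,k,d]$ code always exists. We derive both theorems from a three-line greedy lemma about groups. The proofs use no earlier coding bound and no numerical verification. They also give a non-asymptotic form of the capacity theorem, including its converse. A short addendum shows that $[k+d-1,k,d]$ codes always exist.

## 1. Known results and what is new

Write $f\in S_n$ as the word $f(1)\cdots f(n)$. The Kendall distance $d_K(f,g)$ is the least number of swaps of adjacent entries that turn $f$ into $g$.

A *systematic $[n,k,d]$ code* is a set of $k!$ permutations in $S_n$, at pairwise distance at least $d$, such that each ordering of $1,\dots,k$ is a subsequence of exactly one of them. Let $k(n,d)\ge1$ be the largest $k$ for which such a code exists. Let $A(n,d)$ be the largest size of any subset of $S_n$ with pairwise distances at least $d$.

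Zhou, Schwartz, Jiang and Bruck [1] prove two general theorems: a capacity theorem, and what they call their main existential result. We reprove both in full.

**Theorem A (capacity).** *As $n\to\infty$, both $\dfrac{\ln k(n,d)!}{\ln n!}$ and $\dfrac{\ln A(n,d)}{\ln n!}$ tend to*

$$
\begin{cases}
1 & \text{if } d=O(n),\\
1-\epsilon & \text{if } d=\Theta(n^{1+\epsilon}),\ 0<\epsilon<1,\\
0 & \text{if } d=\Theta(n^2).
\end{cases}
$$

**Theorem B (existence).** *A systematic $[k+d,k,d]$ code exists for all $k\ge2$ and $d\ge1$.*

### Previous proofs

The statement about $A(n,d)$ is due to Barg and Mazumdar [2]. Their proof uses the Diaconis–Graham inequality, inclusion–exclusion estimates for $\ell_1$-balls, and asymptotics for the number of permutations with a given number of inversions.

The proof in [1] (we refer to the 2013 version) chooses codewords greedily. It embeds the redundancy symbols in an $\ell_1$-space, counts signed lattice vectors for each possible distance between messages, and maximizes the resulting weighted sum. Theorem A then needs an asymptotic analysis in separate regimes, and its converse is imported from [2]. Theorem B needs a monotonicity argument in $k$, numerical checks for $2\le d\le17$, and a further estimate for larger $d$.

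Buzaglo, Yaakobi, Etzion and Bruck [3], and the journal version of [1], construct $[k+t+1,k,2t+1]$ codes for fixed $t$ and sufficiently large $k$. The paper [3] also treats growing $t$, again for large $k$ and with more than $t$ redundancy symbols. These results improve Theorem B in their range, but imply neither theorem in full. I know of no other complete proof of either theorem.

### What is new

We also choose codewords greedily, following Gilbert [4]. The simplification is to treat the message and the redundancy as elements of two groups. Each error pattern then excludes at most one choice of redundancy, so a single binomial coefficient replaces the embedding and the weighted sum. For capacity, it is enough to write the redundancy symbols *after* the message.

This gives one inequality covering every regime.

**Theorem 1.** *Let $1\le d\le n^2$ and $D=\max(d,n)$. Then*

$$
\left(\frac{n^2}{45D}\right)^{n}\le k(n,d)!\le A(n,d)\le\left(\frac{n^2}{D}\right)^{n}.
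$$

Theorem A follows at once. Since $\ln n!=n\ln n+O(n)$, both ratios equal

$$
2-\log_n D+O(1/\ln n).
$$

If $d>n^2$, a code has only one word and both ratios are $0$.

Section 3 proves Theorem 1 and Section 4 proves Theorem B. Each depends only on Section 2. Section 5 is an addendum that saves one more symbol in Theorem B. The explicit encoders and the $\ell_\infty$ constructions of [1] are separate results and are not considered here.

## 2. The greedy lemma

**Lemma 2.** *Let $G$ and $K$ be finite groups, with $G$ listed in any order. Let $P\subseteq K$ and $E\subseteq G\times K$ satisfy $|E|<|P|$. Then there is a map $c:G\to P$ such that*

$$
\bigl(g^{-1}h,\ c(g)^{-1}c(h)\bigr)\notin E\qquad\text{whenever } g \text{ precedes } h .
$$

*Proof.* Choose the values $c(h)$ in order. A pair $(u,v)\in E$ concerns only $g=hu^{-1}$. If this $g$ precedes $h$, the pair excludes the single value $c(h)=c(g)v$. Since $|E|<|P|$, some value in $P$ remains. ∎

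We multiply permutations by $(fg)(i)=f(g(i))$, and regard $S_k$ as the subgroup of $S_n$ fixing $k+1,\dots,n$. Let $\ell(w)$ be the number of inversions of $w$. We use two textbook facts [5, §5.1.1].

**Distance.** We have $d_K(f,g)=\ell(f^{-1}g)$. Indeed, left multiplication only renames symbols, an adjacent swap changes $\ell$ by $\pm1$, and every non-identity word admits a swap that lowers $\ell$.

**Counting.** For $w\in S_m$, let $a_i$ be the number of symbols smaller than $i$ standing to the right of $i$. The *inversion table* $(a_2,\dots,a_m)$ has sum $\ell(w)$. It determines $w$, by inserting the symbols in increasing order. By stars and bars,

$$
\#\{a\in\mathbb Z_{\ge0}^{N}:\ a_1+\dots+a_N<d\}=\binom{N+d-1}{d-1}. \tag{1}
$$

## 3. Capacity

Let $V=\#\{w\in S_n:\ell(w)<d\}$, the size of a ball of radius $d-1$.

**Proposition 3.** *If $(n-k)!\ge V$, then a systematic $[n,k,d]$ code exists.*

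*Proof.* Let $K\le S_n$ be the subgroup fixing $1,\dots,k$. It commutes with $S_k$ and meets it only in the identity. Hence

$$
E=\{(u,v)\in S_k\times K:\ 0<\ell(uv)<d\}
$$

has fewer than $V\le|K|$ elements. Apply Lemma 2 with $G=S_k$ and $P=K$, and encode $h$ as $h\,c(h)$. This word is $h$ followed by an ordering of $k+1,\dots,n$, so the code is systematic.

If $g$ precedes $h$, their codewords are at distance $\ell(uv)$, where $u=g^{-1}h$ and $v=c(g)^{-1}c(h)$. This distance is nonzero and $(u,v)\notin E$, so it is at least $d$. ∎

**Proof of Theorem 1.**

*Lower bound.* Let $k=k(n,d)$. If $k<n$, there is no $[n,k+1,d]$ code, so $(n-k-1)!<V$ by Proposition 3. The trinomial coefficient $\frac{n!}{k!\,1!\,(n-k-1)!}$ is at most $3^n$, and therefore

$$
k!\ge\frac{n!}{3^nV}. \tag{2}
$$

This also holds trivially if $k=n$. Counting inversion tables by (1) gives

$$
V\le\binom{n+d-2}{d-1}\le\binom{n+d-1}{n}\le\frac{(2D)^n}{n!}.
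$$

Since $n!\ge(n/e)^n$ and $6e^2<45$,

$$
k!\ge\frac{(n!)^2}{(6D)^n}\ge\left(\frac{n^2}{45D}\right)^n .
$$

*Upper bound.* Clearly $k(n,d)!\le A(n,d)\le n^n$, which settles the case $d\le n$. For $d>n$, put $q=\lfloor n^2/d\rfloor\ge n^2/(2d)$. Cut the $n$ positions into $q$ consecutive blocks of lengths $b_i\le\lceil n/q\rceil$. Two permutations that put each symbol in the same block are at distance at most

$$
\sum_i \frac{b_i(b_i-1)}2<\frac n2\cdot\frac nq\le d .
$$

So distinct codewords give distinct maps from symbols to blocks, and $A(n,d)\le q^n\le(n^2/d)^n$. ∎

This proves Theorem A. Inequality (2) explains the theorem: systematic codes attain the Gilbert bound $n!/V$ up to a factor $3^n$, which is negligible on the scale of $\ln n!$. The block partition in the upper bound is the one used for lossy compression of permutations in [6].

## 4. Existence of $[k+d,k,d]$ codes

We now allow the redundancy symbols to stand anywhere. Let $P\subseteq S_n$ consist of the $n!/k!$ words in which $1,\dots,k$ appear in increasing order. Every word of $S_n$ is uniquely $hp$ with $h\in S_k$ and $p\in P$, and $h$ is its subsequence on the symbols $1,\dots,k$.

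Consider an adjacent swap in $hp$. If both symbols are at most $k$, it makes an adjacent swap in $h$ and leaves $p$ unchanged. Otherwise it makes an adjacent swap in $p$ and leaves $h$ unchanged. Following a shortest sequence of swaps therefore gives

$$
d_K(hp,h'p')\ge d_K(h,h')+d_K(p,p'). \tag{3}
$$

This inequality appears in [3] in the language of multi-permutations.

**Proposition 4.** *If $\dbinom{n+k+d-3}{d-1}\le \dfrac{n!}{k!}$, then a systematic $[n,k,d]$ code exists.*

*Proof.* Let

$$
E=\{(u,v)\in S_k\times S_n:\ 0<\ell(u)+\ell(v)<d\}.
$$

The inversion tables of $u$ and $v$ together form a nonzero vector of length $n+k-2$ with sum less than $d$. So $|E|<|P|$ by (1). Apply Lemma 2 with $G=S_k$ and $K=S_n$, and encode $h$ as $h\,c(h)$. By (3), distinct codewords are at distance at least $d$. ∎

**Proof of Theorem B.** Put $n=k+d$. By Proposition 4 it suffices to show

$$
\binom{2n-3}{d-1}=\prod_{j=1}^{d-1}\frac{2n-2-j}{j}\ \le\ n(n-1)\cdots(n-d+1).
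$$

This is trivial for $d=1$. Otherwise, compare factor by factor. The factor with $j=1$ is $2n-3\le n(n-1)$. For $2\le j\le d-1$, the $j$-th factor is at most $n-j$, because

$$
j(n-j)-(2n-2-j)=(j-2)(n-1-j)\ge0. \qquad ∎
$$

## 5. Addendum: one symbol can be saved

The same method strengthens Theorem B. The cases $d=3,4$ below are in [1], where $d=3$ gives the single-error-correcting parameters $[k+2,k,3]$. I have not seen the statement for all $k$ and $d$.

**Theorem 5.** *A systematic $[k+d-1,k,d]$ code exists for all $k\ge2$ and $d\ge1$.*

*Proof.* Put $n=k+d-1$. For $d=1$, take all of $S_k$.

*The case $d=3$.* Choose $c(h)\in P$ greedily so that $d_K(g,h)+d_K(c(g),c(h))\ge3$ for every earlier $g$. By (3), this suffices.

There are $k-1$ messages $g$ at distance $1$ from $h$. Each excludes at most five values: $c(g)$ itself, and the words obtained from it by moving $k+1$ or $k+2$ one step. There are at most $(k-1)(k-2)$ messages at distance $2$, and each excludes at most one value. The total is at most $(k-1)(k+3)<(k+1)(k+2)=|P|$.

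*The cases $d=2,4$.* Start from the code for $d-1$. Append a new symbol to each codeword, and swap the last two entries if needed to make the permutation even. Deleting a symbol cannot increase a distance, so all distances are still at least $d-1$. They are now even, hence at least $d$.

*The case $d\ge5$.* By Proposition 4 it suffices to show

$$
\binom{2n-2}{d-1}=\binom{2n-2}{4}\prod_{j=5}^{d-1}\frac{2n-1-j}{j}\ \le\ n(n-1)\cdots(n-d+2).
$$

Since $n\ge5$, we have $6n(n-3)-(2n-3)(2n-5)=2n^2-2n-15>0$. Thus

$$
\binom{2n-2}{4}=(n-1)(n-2)\,\frac{(2n-3)(2n-5)}6\le n(n-1)(n-2)(n-3).
$$

For $5\le j\le d-1$, the $j$-th factor is at most $n+1-j$, because

$$
j(n+1-j)-(2n-1-j)=(j-2)(n-j)+1>0. \qquad ∎
$$
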